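\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\lcs}{\mathsf{lcs}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\str}{\mathsf{stretch}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\worst}{\mathrm{worst}}
\newcommand{\avg}{\mathrm{avg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\hx}{\widehat{\bx}}

\title{A Short Proof of the Two-Thirds Theorem\\ for Reconstruction from a Single Trace}
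\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{trace} of a string $x\in\zo^n$ is obtained by keeping each bit independently with
probability $\rho$. Chen, De, Lee, Servedio and Sinha asked how long a common subsequence with $x$
an $n$-bit guess based on one trace can have. For worst-case $x$ and small $\rho$ they showed that
the answer is $(2/3\pm o(1))n$. Their upper bound rests on a list-decoding theorem of Guruswami,
Haeupler and Shahrasbi and on a moment-matching construction.

We give a short, self-contained proof of their theorem. It also gives somewhat more:
\begin{itemize}
\item The upper bound holds for $t$ traces whenever $t\rho=o(1)$, in place of
$t\rho\le n^{-\Omega(1)}$. For one trace this range is best possible.
\item One step of the proof gives their average-case upper bound for small $\rho$ at once. Their
other average-case upper bound follows from a half-page entropy computation.
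\end{itemize}
\end{abstract}

\section{Introduction}

In \emph{trace reconstruction} \cite{BKKM04}, an unknown source string $x\in\zo^n$ is sent
several times through a channel that deletes each bit independently with probability $\delta$.
The task is to recover $x$ from the outputs, which are called traces. We write $\rho:=1-\delta$ for
the retention rate. Exact recovery is expensive: for constant $\delta$, recent work shows that
quasipolynomially many traces suffice \cite{BVW26} and that polynomially many do not \cite{OAI26}.
With only a few traces, one must settle for an approximation.

\medskip
\noindent{\bf Prior work on reconstruction from very few traces.}
Approximate reconstruction of random strings from few traces was studied in \cite{CP21,CDL22}.
Chen, De, Lee, Servedio and Sinha \cite{CDL23} went down to a single trace. They scored an $n$-bit
hypothesis by the length of its longest common subsequence (LCS) with $x$. Their main worst-case
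result, formed by the first two theorems of their paper, says that at small retention rates the best
achievable score is $2n/3$ up to lower-order terms. We call it the \emph{two-thirds theorem}.

The difficult half is the upper bound. Its proof starts from the strings $0^r1^r0^r1^r\cdots$ of
Bukh and Ma \cite{BM14}. It imports from Guruswami, Haeupler and Shahrasbi \cite{GHS20} the theorem
that no string has LCS noticeably above $2n/3$ with many of them. It then hides the run length $r$
from the trace, using mixtures with identical $k$-decks whose weights come from estimates on an
inverse Vandermonde matrix. We know of no later proof.

\medskip
\noindent{\bf This work: a proof from first principles.}
We do not hide $r$. We draw a fresh $r$ for each short block of the source, and observe that the
trace misses almost every block entirely. This removes the decks and the mixtures. We also prove the
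property of the Bukh--Ma strings that we need, in under a page, so no result of \cite{CDL23} or
\cite{GHS20} is assumed.

\subsection{Our results}

We reprove both halves of the two-thirds theorem, and then the two average-case upper bounds of
\cite{CDL23}. Their algorithms for small deletion rates are not treated here.

\subsubsection{Worst-case source strings}

\begin{theorem}[Two-thirds theorem, algorithm, informal statement]\label{thm:alg-informal}
A linear-time one-trace algorithm achieves expected LCS $(2/3-o(1))n$ if $\rho=\omega(1/n)$, and
$(2/3+\Omega(\rho))n$ if $\rho=\omega(n^{-1/3})$.
\end{theorem}

The first assertion is stated in \cite{CDL23} for $\rho=\omega(\log(n)/n)$. Up to small changes the
algorithm is theirs, including the split according to whether the trace alternates often. Our
analysis is shorter because it uses fixed, independent blocks of the source and treats both
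assertions together.

\begin{theorem}[Two-thirds theorem, upper bound, informal statement]\label{thm:ub-informal}
If $t\rho=o(1)$, then every $t$-trace algorithm has worst-case expected LCS at most $(2/3+o(1))n$.
\end{theorem}

In \cite{CDL23} this is proved when $t\rho\le n^{-\kappa}$ for a constant $\kappa>0$. The two
theorems together show that, as long as $\rho n\to\infty$, the optimal one-trace score is
$(2/3\pm o(1))n$ if and only if $\rho\to0$.\footnote{For one trace, the range $\rho=o(1)$ can also be
deduced from the positive-rate codes of \cite[Theorem~1.1]{GHS20} by counting the possible traces.
That route depends on their analysis of the Bukh--Ma strings and on their code concatenation.}

The proof of Theorem~\ref{thm:ub-informal} has three steps, and each has a precedent.
\begin{enumerate}
\item \emph{Discarding the traces} (Lemma~\ref{lem:resample}). This is a block version of the
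coupling that \cite{CDL23} use for uniformly random sources.
\item \emph{One block} (Lemma~\ref{lem:block}). This is a variant of \cite[Theorem~1.4]{GHS20}, and
the idea of bounding the variance of a martingale of local densities is theirs. They sample nested
substrings of prescribed lengths. We let the optimal matchings themselves define the filtration,
after which the variance increment comes from one use of the AM--GM inequality. Refining interval
partitions in this way is familiar from regularity lemmas for words \cite{APP13,HKP21}.
\item \emph{Many blocks} (Lemma~\ref{lem:concat}). This is a standard union bound over coarse
alignments. Overlapping windows play a similar role in the concatenation scheme of \cite{GHS20}.
\end{enumerate}

\subsubsection{Average-case source strings}

\begin{theorem}[Average-case upper bounds, informal statement]\label{thm:avg-informal}
Let the source be uniformly random. Then $t$ traces improve on the best zero-trace algorithm by at
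most $t\rho n$. If $\delta\ge1/n$, then one trace gives expected LCS at most $(1-\Omega(\delta))n$.
\end{theorem}

The first bound is Lemma~\ref{lem:resample} for blocks of length one. For the second, \cite{CDL23}
analyze matchings between two independent samples from the posterior distribution. We use a
Fano-type argument instead. It exploits the known phenomenon that the channel destroys
$\Omega(\delta\log(1/\delta))$ bits of information per symbol \cite{KMS10,KM10}. We derive the form
we need by revealing block boundaries, as in \cite{FD10}.

\subsection{Future work}

Write the optimal worst-case one-trace score as $(2/3+\eta)n$. For small $\rho=\omega(n^{-1/3})$, our
bounds place $\eta$ between $\Omega(\rho)$ and $O(1/\log\log(1/\rho))$. Is $\eta$ polynomially small
in $\rho$?

\section{Preliminaries}

\noindent{\bf Notation.}
Logarithms are to base 2, $[n]=\{1,\dots,n\}$, and random variables are set in bold.
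A \emph{subword} consists of consecutive bits, while a \emph{subsequence} need not.
The distribution of a trace of $x$ is $\Del_\delta(x)$, where $0<\delta<1$.

\medskip
\noindent{\bf LCS and advantage.}
Let $\lcs(v,w)$ be the length of a longest common subsequence of $v$ and $w$. Following
\cite{GHS20}, but without normalizing, define the \emph{advantage}
\[
\adv(v,w):=3\,\lcs(v,w)-|v|-|w|.
\]
Since $\lcs(v,w)\le\min(|v|,|w|)$, we have
\begin{equation}\label{eq:trivial}
\adv(v,w)\le|v|\qquad\text{and}\qquad \adv(v,w)\le 2|v|-|w|.
\end{equation}
If $v=v_1\cdots v_k$, then cutting $w$ along an optimal matching gives $w=w_1\cdots w_k$, with some
pieces possibly empty, such that
\begin{equation}\label{eq:split}
\adv(v,w)=\sum_{i=1}^k\adv(v_i,w_i).
\end{equation}

\noindent{\bf Optimal algorithms.}
An algorithm receives $n$, $\delta$ and $t$ independent traces, and outputs $\hx\in\zo^n$.
Let $L_{t,\worst}(\delta,n)$ be the maximum over algorithms of $\min_x\E[\lcs(\hx,x)]$.
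Let $L_{t,\avg}(\delta,n)$ be the maximum of $\E[\lcs(\hx,\bx)]$ for uniform $\bx\in\zo^n$, and let
$L_{0,\avg}(n):=\max_{z\in\zo^n}\E[\lcs(z,\bx)]$. Each upper bound below is proved for a fixed
distribution of sources, so it also applies to randomized algorithms, by fixing their coins.

\section{Worst-case reconstruction, small retention rate}

\subsection{A linear-time algorithm}

\begin{theorem}[Two-thirds theorem, algorithm]\label{thm:alg}
There are absolute constants $c,C>0$ and a deterministic $O(n)$-time one-trace algorithm such that,
for all $x\in\zo^n$, all $\rho$ and all $\gamma\in(0,1]$,
\[
\Pr_{\by\sim\Del_\delta(x)}\bigl[\lcs(\hx,x)<(2/3+c\rho-C\gamma)n\bigr]\le Ce^{-\gamma^2\rho n/C}.
\]
\end{theorem}

Integrating over $\gamma$ gives $\E[\lcs(\hx,x)]\ge(2/3+c\rho)n-O(\sqrt{n/\rho})$, and
Theorem~\ref{thm:alg-informal} follows. For $\rho=\omega(n^{-1/3})$, taking $\gamma=c\rho/(2C)$ gives
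the high-probability form in \cite{CDL23}: the LCS is at least $(2/3+c\rho/2)n$ with probability
$1-e^{-\Omega(\rho^3n)}$.

\subsubsection{The algorithm}

Let $\alt(v)$ count the occurrences of the subword $01$ in $v$. Passing to a subsequence cannot
increase $\alt$. Cutting $v$ into pieces $01$, $0$ and $1$ shows that $v$ is a subsequence of
$(01)^{|v|-\alt(v)}$. Let $\str(v)$ be obtained by repeating the $j$-th bit of $v$ exactly
$\lfloor j/\rho\rfloor-\lfloor(j-1)/\rho\rfloor$ times, so that $k$ consecutive bits become at least
$k/\rho-1$ bits. Put $h:=10^{-6}\rho n$. On input $y$:
\begin{enumerate}
\item Let $y'$ be the first $\rho n/3$ bits of $y$. If $\alt(y')\ge h$, set $w:=(01)^{n/3-h}$.
Otherwise let $w$ be $\str(y')$, padded with zeros to length $n/3$.
\item Put $b:=(n/3+|w|)/3$ and $a:=2n/3-2b\ge0$. Let $s$ be a majority bit of the last $2\rho b$ bits
of $y$. Output the $n$-bit string $\widehat x:=w\,(01)^a s^b$.
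\end{enumerate}
If $y$ has fewer bits than a step requests, that step uses all of $y$.

\subsubsection{Proof of Theorem~\ref{thm:alg}}

We may assume $\gamma\rho n\ge1$, since otherwise the bound is trivial for $C\ge2$. Omitted floors and
ceilings change counts of trace bits by $O(1)=O(\gamma\rho n)$ and other lengths by
$O(1/\rho)=O(\gamma n)$, so they are absorbed in the error terms.

Let $x'$ be the first third of $x$. Divide it into $B:=n/(3g)$ blocks of length
$g:=\lceil1000/\rho\rceil$, and note that $2h\le0.01B$. Call a block \emph{typical} if at least
$0.9\rho g$ of its bits survive and every symbol that occurs at least $0.1g$ times in it has a
surviving copy. The blocks are independent, and each is atypical with probability at most
$e^{-5}+2e^{-100}<0.01$. By Chernoff bounds, the following all hold except with probability
$O(e^{-\Omega(\gamma^2\rho n)})$:
\begin{itemize}
\item[(i)] At least $0.98B$ blocks are typical.
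\item[(ii)] The part $y^*$ of the trace that comes from $x'$ has length $\rho n/3\pm\gamma\rho n$.
\item[(iii)] For both possible values of $b$ and both symbols, the number of copies of that symbol
surviving from the last $2b$ bits of $x$ is within $\gamma\rho n$ of its mean.
\end{itemize}
Fix such an outcome. By (ii), $y'$ and $y^*$ are prefixes of $y$ whose lengths differ by at most
$\gamma\rho n$. We claim that
\begin{equation}\label{eq:prefix}
\adv(w,x')\ge2h-O(\gamma n).
\end{equation}

\noindent{\bf Case 1: $\alt(y')\ge h$.}
Here $\alt(x')\ge\alt(y^*)\ge h-\gamma\rho n$, so $x'$ is a subsequence of $(01)^{n/3-h+\gamma\rho n}$.
Hence $\lcs(w,x')\ge n/3-2\gamma\rho n$. Since $|w|=2n/3-2h$, this gives \eqref{eq:prefix}.

\medskip
\noindent{\bf Case 2: $\alt(y')<h$.}
Here $y^*$ changes symbol at most $2h+2\gamma\rho n+1$ times. So at least $0.97B-O(\gamma\rho n)$ blocks
are typical and have only one surviving symbol. That symbol fills at least $0.9g$ positions of the
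block, and the survivors stretch to at least $0.9g-1\ge0.89g$ copies of it. Matching block by block,
\[
\lcs(w,x')\ge\lcs(\str(y^*),x')-O(\gamma n)\ge0.86\cdot n/3-O(\gamma n).
\]
Thus $\adv(w,x')\ge0.19n-O(\gamma n)$, which gives \eqref{eq:prefix}.

\medskip
The $a$ bits of $x$ after $x'$ form a subsequence of $(01)^a$, and $2b$ bits remain. By (iii), the trace
of these $2b$ bits is a suffix of $y$ of length $2\rho b\pm2\gamma\rho n$. It therefore has at least
$\rho b-O(\gamma\rho n)$ copies of $s$. By (iii) again, the $2b$ bits include at least $b-O(\gamma n)$
copies of $s$. Since $a+b=2n/3-(|x'|+|w|)/3$, we conclude that
\[
\lcs(\widehat x,x)\ge\lcs(w,x')+a+b-O(\gamma n)
=\frac{2n}3+\frac{\adv(w,x')}3-O(\gamma n)\ge\frac{2n}3+\frac{2h}3-O(\gamma n).\qed
\]

\subsection{An upper bound for every few-trace algorithm}

Fix an integer $q\ge3$, and put $m:=q^2$ and $\ell:=2q^m$. For $u\in[m]$, define the $\ell$-bit
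Bukh--Ma string
\[
A_u:=(0^r1^r)^{q^u},\qquad\text{where }r=q^{m-u}.
\]
The hard source is a concatenation of independent, uniformly chosen strings $A_u$.

\begin{theorem}[Two-thirds theorem, upper bound]\label{thm:ub}
For all $n,t,\delta$ and every integer $q\ge3$,
\[
L_{t,\worst}(\delta,n)\le\Bigl(\frac23+\frac2{\log q}\Bigr)(n+\ell)+t\rho\ell n.
\]
\end{theorem}

Since $\ell$ depends only on $q$, Theorem~\ref{thm:ub-informal} follows by letting $n\to\infty$ and then
$q\to\infty$. The rate quoted under future work comes from the largest $q$ with $\ell\le\rho^{-1/2}$.

\subsubsection{Discarding the traces}

This step works for any block length $\ell$.

\begin{lemma}\label{lem:resample}
Let $\bx$ be the first $n$ bits of a concatenation of independent random $\ell$-bit blocks. The output
of any algorithm given $t$ traces of $\bx$ satisfies
\[
\E[\lcs(\hx,\bx)]\le\max_{z\in\zo^n}\E[\lcs(z,\bx)]+t\rho\ell n.
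\]
\end{lemma}

\begin{proof}
Call a block \emph{seen} if some trace retains one of its bits. The expected number of seen blocks is
at most $t\rho n$. Form $\bx'$ from $\bx$ by redrawing every seen block. Condition on the retained
positions, which are independent of $\bx$, and on the original contents of the seen blocks. Then $\hx$
is fixed, while $\bx'$ has the unconditional distribution of $\bx$. Hence
$\E[\lcs(\hx,\bx')]\le\max_z\E[\lcs(z,\bx)]$. Finally, redrawing one block changes the LCS by at most
$\ell$.
\end{proof}

\subsubsection{One block}

The constant $2/3$ comes from the following inequality. It says that $0^r1^r$ has no positive
advantage over a string in which the ones are spread evenly, with any density $p$.

\begin{claim}\label{claim:amgm}
For $r,a,b\ge0$ and $p\in[0,1]$, we have $3\min(r,(1-p)a)+3\min(r,pb)\le2r+a+b$.
\end{claim}

\begin{proof}
Let $\alpha$ and $\beta$ be the two minima. By AM--GM,
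$pa+(1-p)b\ge2\sqrt{(1-p)a\cdot pb}\ge2\min(\alpha,\beta)$. Add to this the inequalities
$(1-p)a+pb\ge\alpha+\beta$ and $2r\ge2\max(\alpha,\beta)$.
\end{proof}

For a string $z$ and $u\in[m]$, define
\[
\gain_z(u):=\frac1\ell\max\Bigl(0,\ \max_{w\text{ a subword of }z}\adv(A_u,w)\Bigr).
\]
By \eqref{eq:trivial}, this lies in $[0,1]$.

\begin{lemma}\label{lem:block}
If $|z|\le3\ell$ and $\bu$ is uniform in $[m]$, then $\E[\gain_z(\bu)]\le13/q$.
\end{lemma}

\begin{proof}
For each $u$, choose a subword $w_u$ of $z$ that maximizes $\adv(A_u,w_u)$. Using \eqref{eq:split},
cut $w_u$ into one piece for each run of $A_u$. Counting the two ends of $w_u$, this makes at most
$2q^u+1$ cuts in $z$. Let $P_u$ be the partition of the positions of $z$ into intervals made by all
the cuts for $w_1,\dots,w_u$, and let $P_0$ be the trivial partition. Let $f_u(j)$ be the fraction of
ones in the interval of $P_u$ that contains position $j$. We show that
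\begin{equation}\label{eq:increment}
\adv(A_u,w_u)\le\frac{4\ell}q+3\|f_u-f_{u-1}\|_1 .
\end{equation}

Consider one period $0^r1^r$ of $A_u$. Let $I_0$ and $I_1$ be the adjacent intervals of positions
assigned to its two runs, and let $I:=I_0\cup I_1$. The period contributes
\begin{equation}\label{eq:period}
3\min\bigl(r,\#\{\text{zeros in }I_0\}\bigr)+3\min\bigl(r,\#\{\text{ones in }I_1\}\bigr)-2r-|I_0|-|I_1|
\end{equation}
to $\adv(A_u,w_u)$. By \eqref{eq:trivial}, this is at most $2r=\ell/q^u$.

The partition $P_{u-1}$ has at most $\sum_{v=1}^{u-1}(2q^v+1)\le4q^{u-1}$ cuts. So the periods for which
one of these cuts lies strictly inside $I$ contribute at most $4\ell/q$ in total.

For every other period, $f_{u-1}$ equals a constant $p$ on $I$. Since $I_0$ and $I_1$ are unions of
intervals of $P_u$,
\begin{align*}
\#\{\text{zeros in }I_0\}&=\sum_{j\in I_0}(1-f_u(j))\le(1-p)|I_0|+\sum_{j\in I_0}|f_u(j)-f_{u-1}(j)|,\\
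\#\{\text{ones in }I_1\}&=\sum_{j\in I_1}f_u(j)\le p|I_1|+\sum_{j\in I_1}|f_u(j)-f_{u-1}(j)|.
\end{align*}
By Claim~\ref{claim:amgm}, the contribution \eqref{eq:period} is then at most
$3\sum_{j\in I}|f_u(j)-f_{u-1}(j)|$. Summing over the periods proves \eqref{eq:increment}.

Now view $z$ as a real vector. Then $f_u$ is its orthogonal projection onto the space of vectors that
are constant on each interval of $P_u$. These spaces increase with $u$, so
$\sum_u\|f_u-f_{u-1}\|_2^2\le\|z\|_2^2\le|z|$. By Cauchy--Schwarz,
\[
\sum_{u=1}^m\|f_u-f_{u-1}\|_1\le\sqrt{m|z|}\cdot\sqrt{|z|}\le3q\ell.
\]
The right side of \eqref{eq:increment} is nonnegative, so it bounds $\ell\cdot\gain_z(u)$. Averaging
over the $m=q^2$ values of $u$ gives $\E[\gain_z(\bu)]\le4/q+9/q$.
\end{proof}

\subsubsection{Many blocks}

\begin{lemma}\label{lem:concat}
Let $\bx=A_{\bu_1}\cdots A_{\bu_N}$, where $\bu_1,\dots,\bu_N$ are independent and uniform in $[m]$.
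If $|z|\le N\ell$, then $\E[\lcs(\bx,z)]\le(2/3+2/\log q)N\ell$.
\end{lemma}

\begin{proof}
For $0\le k\le N$, let $z[k]$ consist of the bits of $z$ whose positions lie in $(k\ell,(k+3)\ell]$.
For each of the $\binom{2N}N\le4^N$ integer sequences $K=(k_1,\dots,k_N)$ with
$0\le k_1\le\dots\le k_N\le N$, put
\[
\bS_K:=\sum_{i=1}^N\gain_{z[k_i]}(\bu_i).
\]
Given $\bx$, cut $z=w_1\cdots w_N$ as in \eqref{eq:split}, and take
$k_i=\lfloor|w_1\cdots w_{i-1}|/\ell\rfloor$. Either $|w_i|\le2\ell$, so that $w_i$ is a subword of
$z[k_i]$, or $\adv(A_{\bu_i},w_i)\le0$ by \eqref{eq:trivial}. Therefore
$\adv(\bx,z)\le\ell\max_K\bS_K$.

For fixed $K$, the terms of $\bS_K$ are independent. By convexity, $q^\theta\le1+q\theta$ for
$\theta\in[0,1]$, so Lemma~\ref{lem:block} gives $\E[q^{\bS_K}]\le14^N$. By Jensen's inequality,
\[
q^{\E[\max_K\bS_K]}\le\sum_K\E[q^{\bS_K}]\le56^N\le2^{6N}.
\]
Thus $\E[\adv(\bx,z)]\le6N\ell/\log q$. The lemma follows because
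$3\,\lcs(\bx,z)\le2N\ell+\adv(\bx,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $N=\lceil n/\ell\rceil$, and take as the source the first $n$ bits of
$A_{\bu_1}\cdots A_{\bu_N}$. Truncation cannot increase an LCS, and $n\le N\ell\le n+\ell$. So
Lemmas~\ref{lem:resample} and~\ref{lem:concat} give the stated bound for this random source. Some fixed
source then satisfies it too.
\end{proof}

\section{Average-case reconstruction, small retention rate}

\begin{theorem}[Average-case upper bound, small retention rate]
For all $n,t,\delta$, we have $L_{0,\avg}(n)\le L_{t,\avg}(\delta,n)\le L_{0,\avg}(n)+t\rho n$.
\end{theorem}

\begin{proof}
The first inequality holds because an algorithm may ignore its traces. The second is
Lemma~\ref{lem:resample} with $\ell=1$ and uniform blocks.
\end{proof}

\section{Average-case reconstruction, small deletion rate}

\begin{theorem}[Average-case upper bound, small deletion rate]\label{thm:avg}
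If $\delta\ge1/n$, then $L_{1,\avg}(\delta,n)\le(1-\delta/2000)n$.
\end{theorem}

Let $\bx$ be uniform, let $\by\sim\Del_\delta(\bx)$, and let $\hx$ be a function of $\by$ with
$\E[\lcs(\hx,\bx)]=(1-\eps)n$. We bound the conditional entropy $H(\bx\mid\by)$ from both sides.

\begin{claim}\label{claim:upper}
$H(\bx\mid\by)\le2\eps\log(4/\eps)\cdot n$.
\end{claim}

\begin{proof}
Choose an optimal matching between $\hx$ and $\bx$. Let $\bU\in\zo^n$ indicate the unmatched positions
of $\hx$. Let $\bV\in\{0,1,*\}^n$ be $\bx$ with its matched bits replaced by $*$. Then
$(\hx,\bU,\bV)$ determines $\bx$. Each of the two strings has $\eps n$ unmatched positions in
expectation. Subadditivity of entropy and concavity of the binary entropy function $H_2$ give
$H(\bU)\le H_2(\eps)n$ and $H(\bV)\le(H_2(\eps)+\eps)n$. Now use $H_2(\eps)\le\eps\log(e/\eps)$ and
$e\sqrt2<4$.
\end{proof}

\begin{claim}\label{claim:lower}
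$H(\bx\mid\by)\ge\frac1{44}\,\delta\log(2/\delta)\cdot n$.
\end{claim}

\begin{proof}
Let $k:=\lfloor1/\delta\rfloor\le n$. Divide $\bx$ into $\lfloor n/k\rfloor\ge\delta n/2$ blocks $\bx^i$
of length $k$ and a remainder. Revealing the trace of each part separately can only decrease the
conditional entropy. By independence, $H(\bx\mid\by)\ge\sum_iH(\bx^i\mid\by^i)$, where $\by^i$ is the
trace of $\bx^i$.

A block loses exactly one bit with probability $k\delta(1-\delta)^{k-1}\ge1/(2e)$. Condition on
$\by^i=v$ with $|v|=k-1$. The deleted position $\bj$ and the deleted bit $\bs$ are then uniform on
$[k]\times\zo$. For $k+1$ of these $2k$ outcomes, we have $\bj=k$ or $\bs\ne v_{\bj}$. They give
distinct strings $\bx^i$, because $\bj$ is then the first position at which $\bx^i$ departs from $v$.
Conditioning further on whether one of these outcomes occurs,
\[
H(\bx^i\mid\by^i=v)\ge\tfrac12\log(k+1)\ge\tfrac14\log(2/\delta),
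\]
where the last step uses $k+1\ge\max(2,1/\delta)$. The claim follows since $2\cdot2e\cdot4<44$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Suppose that $\eps\le\delta/2000$. The function $\eps\log(4/\eps)$ increases on $[0,1]$, so
Claim~\ref{claim:upper} gives
$H(\bx\mid\by)\le\frac{\delta n}{1000}\log(8000/\delta)\le\frac{13}{1000}\,\delta\log(2/\delta)\cdot n$.
This contradicts Claim~\ref{claim:lower}.
\end{proof}

\end{document}
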